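# Regularity and Equipartition on Exponentially Large Scales in the Randomly Stirred Navier–Stokes Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Navier–Stokes equations on a large torus, stirred from rest at scale one by a homogeneous white-in-time force of small amplitude $\sigma$. We show that the flow stays small and regular for volumes and times that are exponentially large in $1/\sigma^2$. In this range the unforced large scales acquire, up to a small relative error, the Gaussian equipartition statistics predicted by Forster, Nelson and Stephen. The nonlinearity is not truncated and no invariant measure is used. The proof couples logarithmic supremum bounds to a volume-independent estimate for the linearized flow, whose one dangerous term is removed by Galilean invariance.

## 1 Introduction

This paper concerns the stochastic Navier–Stokes equations
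$$
du=\big[\Delta u-\mathbb P\operatorname{div}(u\otimes u)\big]dt+\sigma\,dW_t,\qquad u(0)=0,\tag{1.1}
$$
on the torus $\Lambda=\mathbb R^3/L\mathbb Z^3$ with $L\ge2$. Here $\mathbb P$ is the Leray projection, with symbol $\mathbb P_k$. For $k\in\Lambda^*=\frac{2\pi}L\mathbb Z^3$ we write $\hat u(k)=L^{-3/2}\int_\Lambda e^{-ik\cdot x}u\,dx$. The Wiener process $W$ is spatially homogeneous, with
$$
E\big[\hat W_t(k)\hat W_s(k')^*\big]=\min\{t,s\}\,\delta_{kk'}\,Q(k).
$$
The first of the following conditions is assumed throughout. The second is used when we want the large scales to be unforced.

- **(hQ)** For all $k\in\mathbb R^3$ the matrix $Q(k)$ is Hermitian and non-negative, with $Q(-k)=Q(k)^\top$, $Q(k)k=0$ and $|Q(k)|\le K_Q|k|^2(1+|k|)^{-6}$.
- **(hC)** The function $Q$ is Lipschitz and vanishes outside the shell $1\le|k|\le2$.

Thus $\sigma$ is the Reynolds number at the stirring scale, and the power injected per unit volume does not vanish as $L\to\infty$. Equation (1.1) has a unique continuous mild solution for as long as it stays bounded. This is a strong solution, and it is smooth in $x$ under (hC). Regularity is therefore guaranteed up to the stopping time
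$$
t_{\rm st}(\eta)=\inf\{t\ge0:\|u(t)\|_{L^\infty}>\eta\}.
$$

We ask whether the flow can be controlled when $L$ is far larger than the stirring scale, and what its large scales then look like. Our first result answers the first question.

**Theorem 1.1.** *There are constants $\eta_0>0$ and $\kappa>0$ such that*
$$
P\big(t_{\rm st}(\eta)<T\big)\le LT\exp\big[-\kappa\eta^2/\sigma^2\big]\tag{1.2}
$$
*for all $L,T\ge2$, all $\sigma>0$ and all $0<\eta\le\eta_0$.*

The order $\eta^2/\sigma^2$ of the exponent cannot be improved; see Remark 4.5. For the second question we write
$$
\varepsilon=\sigma\sqrt{\ln(LT)},\qquad u^\circ=u\,\mathbf 1_{t_{\rm st}(1)\ge T},\qquad R_k(t,t')=e^{-|k|^2|t-t'|}-e^{-|k|^2(t+t')}.
$$
We also set $C(p)=Q(p)/(2|p|^2)$ and, for unit vectors $n$,
$$
\mathsf T(n)=\frac12\int_{\mathbb R^3}\mathbb P_n\,\frac{(n^\top C(p)n)\,C(p)+C(p)\,nn^\top C(-p)}{|p|^2}\,\mathbb P_n\,\frac{dp}{(2\pi)^3}.\tag{1.3}
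$$

**Theorem 1.2.** *Assume (hC). There are constants $\varepsilon_0>0$ and $K>0$ such that the following holds whenever $L,T\ge2$ and $\varepsilon\le\varepsilon_0$.*

*(i) For all $k\in\Lambda^*$ with $0<|k|\le\frac12$ and all $t,t'\in[0,T]$,*
$$
\Big|E\big[\hat u^\circ(t,k)\hat u^\circ(t',k)^*\big]-\sigma^4R_k(t,t')\,\mathsf T(k/|k|)\Big|\le K\sigma^4\big(|k|+\varepsilon\big).\tag{1.4}
$$

*(ii) Let $4\le\ell\le L$. Pick finitely many times $t_i\in[0,T]$ and real vector fields $\varphi_i$ with frequencies in $|k|\le1/\ell$. Then $X=\sigma^{-2}\sum_i\langle u^\circ(t_i),\varphi_i\rangle$ satisfies*
$$
\big|Ee^{iX}-e^{-EX^2/2}\big|\le K\ell^{-2}\Big(\sum_i\|\varphi_i\|_{L^1}\Big)\Big(\sum_i\|\varphi_i\|_{L^2}\Big).\tag{1.5}
$$

For $L^2$-normalized test functions localized at scale $\ell$, the right side of (1.5) is $O(\ell^{-1/2})$, uniformly in $\sigma$.

We call the forcing isotropic if $C(p)a=c(|p|)\mathbb P_pa+i\,b(|p|)\frac p{|p|}\times a$, where $|b|\le c$ measures the helicity. In that case
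$$
\mathsf T(n)=\theta\,\mathbb P_n,\qquad\theta=\frac1{60\pi^2}\int_1^2\big(7c(r)^2-5b(r)^2\big)\,dr,\tag{1.6}
$$
and $\theta>0$ unless $Q=0$. Up to the error in (1.4), all modes with $t^{-1/2}\ll|k|\ll1$ then carry the same energy $\sigma^4\theta$, and their joint dynamics is that of a fluid in thermal equilibrium.

**Corollary 1.3.** *Assume (hC) and isotropy. Let $\sigma\to0$, $\ell\to\infty$ and $L/\ell\to\infty$ in any way such that $\sigma^2\ln L\to0$, and take $T=L^2$. Then $\sigma^{-2}\ell^{3/2}u^\circ(\ell^2t,\ell x)$ converges to the solution of the linear Landau–Lifshitz equation*
$$
dU=\Delta U\,dt+\sqrt{2\theta}\;\mathbb P\operatorname{div}d\mathcal W_t,\qquad U(0)=0,\tag{1.7}
$$
*where $\mathcal W$ is a cylindrical Wiener process on $L^2(\mathbb R^3;\mathbb R^{3\times3})$. The convergence is in finite-dimensional distributions, against Schwartz functions with compactly supported Fourier transform.*

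**Stirred fluids.** Equation (1.1) with (hC) is "model C" of Forster, Nelson and Stephen [11]. On the basis of a formal renormalization group analysis they predicted equipartition at small wavenumbers, that is, an energy spectrum proportional to $k^2$. Such spectra have been seen in simulations [8] and experiments [14], while other forcings show marked deviations; see the review [1]. Hosking and Schekochihin [18] proposed that the equilibrium range spreads by diffusion of momentum, which agrees with the factor $R_k(t,t)$ in (1.4). At a formal level, (1.3) is the classical backscatter of second-order perturbation theory; compare [22]. The content of Theorem 1.2 is that this term remains dominant on scales far beyond any power of $1/\sigma$.

The closest rigorous work treats thermal noise, which forces all scales and makes spatial white noise invariant. Cannizzaro, Gubinelli and Toninelli [6] obtained a Gaussian large-scale limit for the Burgers equation in this setting. Following work of Jin and Perkowski [19], Kotitsas, Romito, Yang and Zhu [21] did the same for the Navier–Stokes equations. In dimension three [6, 21] allow any coupling strength, but they truncate the nonlinearity and rely on the explicit invariant measure. No such measure is available for model C, where the thermal noise has to be generated by the nonlinearity. Debussche and Hofmanová [9] treat a different non-equilibrium model, in which the fluid is advected by a prescribed field that decorrelates faster than it diffuses. They obtain a law of large numbers and, in two dimensions, Gaussian fluctuations. To our knowledge, the prediction for model C has not been proved before.

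**Smallness issues.** The mild form of (1.1) is
$$
u=\sigma z+G(u\otimes u),\qquad z(t)=\int_0^te^{(t-s)\Delta}dW_s,\qquad Gf(t)=-\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}f(s)\,ds.\tag{1.8}
$$
The supremum of $\sigma z$ is of order $\varepsilon$, while the norm of $G$ on $L^\infty$ is of order $\min\{L,\sqrt T\}$. A contraction argument therefore stops when $\min\{L,\sqrt T\}\sim1/\varepsilon$. Small data theories in critical spaces, whether deterministic [20] or stochastic [3, 23], meet the same barrier. For instance, the $L^3$-norm of $\sigma z(t)$ is of order $\sigma L$.

This barrier reflects a real mechanism. Frisch, She and Sulem [12] showed that small-scale flows of arbitrarily low Reynolds number can be unstable to long waves. This *anisotropic kinetic alpha* (AKA) effect occurs when a uniform wind changes the mean Reynolds stress, and it requires a forcing that breaks Galilean invariance. Smallness of $u$ in $L^\infty$ is therefore not enough to control the linearized flow.

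**Correctors.** Let $\Phi e$ be the linear response of $u$ to a uniform initial wind $e$, and let $qe$ be the response of $u\otimes u$. We write solutions of the linearized equation as $\Phi y$, as in the factorization principle of homogenization theory [2]. The equation for $y$ then contains only the commutator $G(qy)-(Gq)y$. We show that this commutator is small, uniformly in $L$ and $T$, once the averages of $q$ at scale $\ell$ are small compared with $\ell^{-5/4}$. The estimate is a large-scale relative of the commutator bounds of paracontrolled calculus [15].

**Obstructions.** The first difficulty is circularity. As in quantitative homogenization [10, 13], we bound the averages of $q$ through their sensitivity to the noise, but this sensitivity is governed by the linearized flow. We break the circle with a continuity argument. Its probabilistic input is that sub-Gaussian bounds make a supremum cost only the square root of a logarithm. Hamster and Hupkes [16] used this to obtain exponentially long exit times for stochastic traveling waves, where a spectral gap provides the linear control.

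The second difficulty is that concentration says nothing about expectations. The expectation of the spatial mean of $q$ is precisely the AKA tensor. We show that it is negligible by exploiting the invariance in law of $W$ under Galilean transformations.

**Scope and outlook.** Theorems 1.1 and 1.2 require neither isotropy nor reflection symmetry. They are low Reynolds number results and say nothing about developed turbulence. We identify the effective viscosity and temperature only to leading order, with the relative error $O(\varepsilon)$ in (1.4). The limit $L,T\to\infty$ at fixed $\sigma$ remains open. In that limit large fluctuations certainly occur, so it involves the large data regularity problem.

**Organization.** In §2 we collect deterministic and Gaussian tools. The core of the paper is §3, where we bound the sensitivity of the flow to the noise. Theorem 1.1 is proved in §4, and Theorem 1.2 and Corollary 1.3 are proved in §5.

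## 2 Preliminaries

We discuss the operator $G$ in §2.1, its dyadic pieces in §2.2 and Gaussian functionals in §2.3. Throughout, $K$ denotes constants that depend only on $Q$ and on the Lebesgue exponents involved. They never depend on $L$, $T$ or $\sigma$. Note that $\sigma\le\varepsilon$.

### 2.1 Semigroup bounds

We write $\overline g$ for the spatial mean of $g$, and $\|\cdot\|_{r,p}$ for the norm of $L^r(\mathbb R;L^p(\Lambda))$. Sources are extended by zero outside $[0,T]$, so that $Gf$ is defined for all times. It has zero spatial mean, vanishes for $t\le0$ and decays exponentially as $t\to\infty$. For $\zeta=(t,x)\in\mathbb R\times\mathbb R^3$ we put
$$
|\zeta|=|t|^{1/2}+|x|,\qquad\langle\zeta\rangle=1+|\zeta|,\qquad\delta_\zeta y=y(\cdot+\zeta)-y,
$$
and we define
$$
[y]_{r,p}=\sup_\zeta\frac{\|\delta_\zeta y\|_{r,p}}{\langle\zeta\rangle},\qquad\|y\|_{\mathcal X}=[y]_{2,2}+\|y\|_{\infty,2}.
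$$

**Lemma 2.1.** *For $1<r,p<\infty$ we have*
$$
[Gf]_{r,p}\le K\|f\|_{r,p},\qquad\|Gf\|_{\mathcal X}\le K\|f\|_{2,2}.\tag{2.1}
$$
*For $2<r<\infty$ and $1\le p\le\infty$ we have*
$$
\|\delta_\zeta Gf\|_{\infty,p}\le K|\zeta|^{1-2/r}\|f\|_{r,p},\qquad\text{and hence}\qquad[Gf]_{\infty,p}\le K\|f\|_{r,p}.\tag{2.2}
$$
*Finally,*
$$
\|Gf\|_\infty\le\sup_t\|e^\Delta Gf(t)\|_\infty+K\|f\|_\infty,\qquad\|e^\Delta g\|_\infty\le K\|g\|_p.\tag{2.3}
$$

*Proof.* Maximal regularity for the heat equation [17] and the boundedness of the Riesz transforms give $\|\nabla Gf\|_{r,p}\le K\|f\|_{r,p}$. They also give $\partial_tGf=\operatorname{div}g$ with $\|g\|_{r,p}\le K\|f\|_{r,p}$. Both bounds are scale invariant, so $K$ does not depend on $L$. The first controls spatial increments. For a time increment $\zeta=(t,0)$ we set $S=e^{|t|\Delta}$ and use
$$
\|(I-S)Gf\|_{r,p}\le K|t|^{1/2}\|\nabla Gf\|_{r,p},\qquad\|\delta_\zeta SGf\|_{r,p}\le|t|\,\|S\operatorname{div}g\|_{r,p}\le K|t|^{1/2}\|g\|_{r,p}.
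$$
Together with the energy inequality this proves (2.1).

The operator $G$ acts on periodic functions by convolution over $\mathbb R^{1+3}$ with the differentiated Oseen kernel $\mathcal G$, which vanishes for negative times. For $s>0$ the $L^1(\mathbb R^3)$-norms of $\mathcal G(s)$, $\nabla\mathcal G(s)$ and $\partial_s\mathcal G(s)$ are $O(s^{-1/2})$, $O(s^{-1})$ and $O(s^{-3/2})$ respectively; see [24, Ch. 11]. Take $\zeta=(t,x)$ with $t\ge0$. Then $\|\delta_\zeta\mathcal G(s)\|_1$ is at most $K(s+t)^{-1/2}$ for $-t<s<0$, and at most $K\min\{s^{-1/2},|\zeta|s^{-1}\}$ for $s>0$. The $L^{r'}$-norm of this function of $s$ is at most $K|\zeta|^{1-2/r}$, which gives (2.2). For (2.3) we split the time integral at $t-1$ and use $L\ge2$. ∎

Write $B(a,b)=a\otimes b+b\otimes a$ and $\mathcal Z=C([0,T]\times\Lambda;\mathbb R^3)$. Let $\mathcal O$ be the set of $Z\in\mathcal Z$ for which $u=Z+G(u\otimes u)$ has a solution $u=\mathcal U(Z)\in\mathcal Z$.

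**Lemma 2.2.** *The set $\mathcal O$ is open, and $\mathcal U:\mathcal O\to\mathcal Z$ is well defined and smooth. If $\mathcal O\ni Z_n\to Z\notin\mathcal O$, then $\|\mathcal U(Z_n)\|_\infty\to\infty$.*

*Proof.* Since $\|\mathcal G(s)\|_1\le Ks^{-1/2}$, the singular Gronwall inequality shows that solutions are unique, and that uniformly bounded solutions depend on $Z$ in a Lipschitz way. This gives the last claim. For the same reason the Volterra operator $I-GB(u,\cdot)$ is invertible on $\mathcal Z$, so the implicit function theorem applies. ∎

### 2.2 Dyadic decomposition

Fix a smooth radial function $\phi$ with $\phi=1$ on $|k|\le1$ and $\phi=0$ on $|k|\ge2$. Let $S_m$ be the spatial Fourier multiplier $\phi(2^mk)$, and fix the integer $J$ by $L\le2^J<2L$. Then $S_mg=\overline g$ for $m\ge J$. The operators
$$
\Pi_0=I-S_1,\qquad\Pi_m=S_m-S_{m+1}\quad(1\le m<J),\qquad\Pi_J=S_J
$$
sum to the identity, and large $m$ corresponds to large length scales. Bernstein's inequality reads
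$$
\|\Pi_mg\|_\infty\le K2^{-3m/p}\|\Pi_mg\|_p\le K2^{-3m/p}\|g\|_p,\qquad1\le m\le J.\tag{2.4}
$$
In particular, for functions of space and time,
$$
\|g\|_*:=\max_{0\le m\le J}2^{5m/4}\|\Pi_mg\|_\infty\le K\big(\|g\|_{\infty,2}+\|g\|_\infty\big).\tag{2.5}
$$

For $0\le m\le J$ we split $y=y_m^{\rm lo}+y_m^{\rm hi}$ with $y_m^{\rm lo}=S_{m+3}y$. At a fixed time we use the seminorm $|y|_p=\int_{|x|\le1}\|y(\cdot+x)-y\|_p\,dx$. Subadditivity of increments gives $\|y(\cdot+x)-y\|_p\le K(1+|x|)|y|_p$. Together with Minkowski's inequality this yields
$$
\|(I-S_m)y\|_p\le K2^m|y|_p,\qquad\big\||y|_p\big\|_{L^r(\mathbb R)}\le K[y]_{r,p},\qquad\|y_m^{\rm hi}\|_{r,p}\le K2^m[y]_{r,p}.\tag{2.6}
$$

For $m<J$, both $\Pi_mg$ and $(\Pi_mg)\,y_m^{\rm lo}$ have their frequencies in $\mathcal A_m$, where
$$
\mathcal A_0=\{|k|\ge\tfrac14\},\qquad\mathcal A_m=\{2^{-m-2}\le|k|\le2^{2-m}\}\quad(m\ge1).
$$
Let $\tilde\Pi_0=I-S_3$ and $\tilde\Pi_m=S_{m-2}-S_{m+3}$ for $m\ge1$. Let $G_m$ be the kernel of $G\tilde\Pi_m$ on $\mathbb R^{1+3}$. Then $Gg=G_m*g$ whenever $g$ has its frequencies in $\mathcal A_m$.

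**Lemma 2.3.** *With $w_m(\zeta')=1+2^{-m}|\zeta'|$ we have*
$$
\int|G_m|\,w_m\le K2^m,\qquad\int|\delta_\zeta G_m|\,w_m\le K\langle\zeta\rangle.\tag{2.7}
$$
*For $m\ge1$ we also have $\|G_m\|_{L^{4/3}_tL^1_x}\le K2^{m/2}$.*

*Proof.* For $m\ge1$ we have $G_m(t,x)=2^{-4m}g(4^{-m}t,2^{-m}x)\mathbf 1_{t>0}$ for a fixed Schwartz function $g$. This gives the first and last bounds. When $|\zeta|\le2^m$, it bounds the second integral by $K2^m(2^{-m}|x|+4^{-m}|t|)\le K|\zeta|$.

The symbol of $\tilde\Pi_0$ is $\sum_{n\ge-2}[\phi(2^{-n}k)-\phi(2^{1-n}k)]$. Hence $G_0$ is a sum of kernels of the same form at scales $2^{-n}$, with masses $O(2^{-n})$, and the first bound holds for $m=0$.

If $m=0$ or $|\zeta|\ge2^m$, the first bound shows that the second integral is at most $K2^mw_m(\zeta)\le K\langle\zeta\rangle$. ∎

### 2.3 Gaussian tail bounds

We equip $\mathcal Z$ with the law of $Z=\sigma z$, which is invariant under spatial translations. The unit ball $\mathcal B$ of its Cameron–Martin space $\mathcal H$ consists of the functions
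$$
Y(t)=\sigma\int_0^te^{(t-s)\Delta}Q^{1/2}h(s)\,ds,\qquad\|h\|_{2,2}\le1.
$$
Take $\hat f=i\sigma|k|^{-2}(Q^{1/2}\hat h)\otimes k$. By (hQ) and the Cauchy–Schwarz inequality,
$$
Y=Gf,\qquad\|f\|_{2,2}+\|Y\|_\infty\le K\sigma.\tag{2.8}
$$

For a map $X$ from $\mathcal Z$ to $\mathbb R$ or $\mathcal H$, we define its slope by
$$
|\nabla X|(Z)=\sup_{Y\in\mathcal B}\ \limsup_{s\to0}|s|^{-1}\,|X(Z+sY)-X(Z)|.
$$
For $V:\mathcal Z\to\mathcal H$ we set
$$
\Gamma_V(Z)=\int_0^1E'\big\langle V(Z),V(Z_s)\big\rangle_{\mathcal H}\,ds,\qquad Z_s=sZ+\sqrt{1-s^2}\,Z',
$$
where $E'$ averages over an independent copy $Z'$ of $Z$.

**Lemma 2.4.** *Let $X:\mathcal Z\to\mathbb R$ be bounded and continuous, with $|\nabla X|\le\lambda$ for a bounded Borel function $\lambda$. Then $X$ has a Malliavin derivative with $\|DX\|_{\mathcal H}\le\lambda$, and*
$$
\operatorname{Var}X\le E\lambda^2,\qquad P(X-EX\ge r)\le\exp\big[-r^2/(2\sup\lambda^2)\big]\quad(r>0).\tag{2.9}
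$$
*If $EX=0$, then also*
$$
\big|Ee^{iX}-e^{-EX^2/2}\big|\le E\big|\Gamma_{DX}-E\Gamma_{DX}\big|.\tag{2.10}
$$

*Proof.* A continuous function of bounded slope is Lipschitz along $\mathcal H$. The first claims are therefore the standard differentiability, Poincaré and concentration theorems for such functions [5, Ch. 4–5].

The Gaussian covariance identity states that $E[Xg(X)]=E[g'(X)\Gamma_{DX}]$ for centered $X$ and smooth $g$; see [7] and [25, Ch. 2]. Hence $E\Gamma_{DX}=EX^2$, and $\gamma(\tau)=Ee^{i\tau X}$ satisfies
$$
|\gamma'(\tau)+\tau\gamma(\tau)EX^2|\le\tau\,E|\Gamma_{DX}-E\Gamma_{DX}|.
$$
Integrating this differential inequality over $[0,1]$ gives (2.10). ∎

**Corollary 2.5.** *Let $X_1,\dots,X_N$, with $N\ge2$, be bounded and continuous. If their slopes and the numbers $|EX_i|$ are bounded by a constant $\lambda$, then $E\max_i|X_i|\le K\lambda\sqrt{\ln N}$.*

*Proof.* By (2.9), $P(\max_i|X_i|\ge\lambda+r)\le\min\{1,2Ne^{-r^2/2\lambda^2}\}$. Now integrate in $r$, as in [16, §2.2]. ∎

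## 3 Deterministic sensitivity bounds

In this section we fix $Z\in\mathcal O$, write $u=\mathcal U(Z)$, and denote by $\partial_Y$ the derivative with respect to $Z$ in the direction $Y$. For constant vectors $e\in\mathbb R^3$ we define
$$
\Phi e=\partial_eu,\qquad qe=\partial_e(u\otimes u)=B(u,\Phi e),\qquad q^0e=B(Z,e).
$$
Differentiating the equation for $u$ gives $\Phi=I+\chi$ with $\chi=Gq$. We extend $u$, $q$ and $q^0$ by zero outside $[0,T]$, and we use this identity to define $\Phi$ for all times. The size of the flow is measured by
$$
M=M(Z)=\max\{\|u\|_\infty,\ \|q\|_*\},
$$
with $M=\infty$ outside $\mathcal O$. By Lemma 2.2 the function $M:\mathcal Z\to[0,\infty]$ is continuous. Our aim is the following result.

**Proposition 3.1.** *There is a constant $0<\mu\le\frac18$ such that the following holds whenever $M(Z)\le4\mu$. The matrices $\Phi$ and $\Phi^{-1}$ are bounded by $2$. For $Y\in\mathcal B$, the function $y=\Phi^{-1}\partial_Yu$ satisfies $\partial_Y(u\otimes u)=qy$, and*
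$$
\|y\|_{\mathcal X}+\|Y\|_{\mathcal X}\le K\sigma,\qquad\|y-Y\|_{\mathcal X}\le KM\sigma,\tag{3.1}
$$
$$
\|\partial_Yu\|_\infty+\|\partial_Yq\|_*\le K\sigma,\qquad\|\partial_Y(q-q^0)\|_*\le KM\sigma.\tag{3.2}
$$
*For $Y,\tilde Y\in\mathcal B$ and $1\le j\le J$,*
$$
\|\Pi_j\,\partial_Y\partial_{\tilde Y}u\|_\infty\le K\sigma^24^{-j}.\tag{3.3}
$$
*For unit vectors $e$,*
$$
\|\partial_eu\|_\infty+\|\partial_eq\|_*\le K(LT)^{5/4}.\tag{3.4}
$$

The constants $K$ in this section do not depend on $\mu$, which we decrease finitely many times in order to absorb terms.

### 3.1 Estimates for the linearized flow

Write $q_m=\Pi_mq$ and $\chi_m=Gq_m$. Then $\chi_J=0$, and $\chi_m=G_m*q_m$ for $m<J$. Lemma 2.3 gives
$$
\|q_m\|_\infty\le M2^{-5m/4},\qquad\|\chi_m\|_\infty\le KM2^{-m/4},\qquad\|\delta_\zeta\chi_m\|_\infty\le KM2^{-5m/4}\langle\zeta\rangle.\tag{3.5}
$$
In particular $\|q\|_\infty+\|\chi\|_\infty\le KM$, so $\Phi$ and $\Phi^{-1}$ are bounded by $2$ for small $\mu$. The key object is the commutator
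$$
\mathcal Cy=G(qy)-\chi y.
$$

**Lemma 3.2.** *Let $1<r,p<\infty$, and let $y$ be bounded and continuous with $\|y\|_{r,p}<\infty$. Then*
$$
[\mathcal Cy]_{r,p}\le KM[y]_{r,p}.
$$
*If $r>2$, then also $[\mathcal Cy]_{\infty,p}\le KM\big([y]_{r,p}+[y]_{\infty,p}\big)$.*

*Proof.* We decompose
$$
\mathcal Cy=\sum_{m=0}^J\Big[G(q_my_m^{\rm hi})-\chi_my_m^{\rm hi}+\mathcal R_m\Big],\qquad\mathcal R_m=G(q_my_m^{\rm lo})-\chi_my_m^{\rm lo}.
$$
Let $s=r$, or $s=\infty$ for the second claim. By (2.6) and (3.5),
$$
\|q_my_m^{\rm hi}\|_{r,p}\le KM2^{-m/4}[y]_{r,p}.\tag{3.6}
$$
Lemma 2.1 gives the same bound for $[G(q_my_m^{\rm hi})]_{s,p}$. The product rule for increments gives
$$
\|\delta_\zeta(\chi_my_m^{\rm hi})\|_{s,p}\le\|\delta_\zeta\chi_m\|_\infty\|y_m^{\rm hi}\|_{s,p}+\|\chi_m\|_\infty\|\delta_\zeta y_m^{\rm hi}\|_{s,p}\le KM2^{-m/4}\langle\zeta\rangle[y]_{s,p}.
$$

We have $\mathcal R_J=0$, because $q_Jy_J^{\rm lo}$ is constant in space. For $m<J$,
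$$
\mathcal R_m(\xi)=\int G_m(\zeta')\,q_m(\xi-\zeta')\,\delta_{-\zeta'}y_m^{\rm lo}(\xi)\,d\zeta',
$$
and a change of variables yields
$$
\delta_\zeta\mathcal R_m(\xi)=\int\delta_\zeta G_m(\zeta')\,q_m(\xi-\zeta')\,\delta_{-\zeta'}y_m^{\rm lo}(\xi)\,d\zeta'-\chi_m(\xi+\zeta)\,\delta_\zeta y_m^{\rm lo}(\xi).
$$
Since $\|\delta_{-\zeta'}y_m^{\rm lo}\|_{s,p}\le K2^mw_m(\zeta')[y]_{s,p}$, the bounds (2.7) and (3.5) give $[\mathcal R_m]_{s,p}\le KM2^{-m/4}[y]_{s,p}$. It remains to sum over $m$. ∎

The next result holds at a fixed time.

**Lemma 3.3.** *Let $1<p<3$ and suppose that $\overline{\Phi y}=0$. For $1\le m\le J+3$ and $1\le j\le J$ we have*
$$
\|S_my\|_\infty\le K2^{m(1-3/p)}|y|_p,\qquad\|\Pi_j(qy)\|_\infty\le KM2^{-3j/p}|y|_p.\tag{3.7}
$$

*Proof.* The products $\chi_ny_n^{\rm lo}$ have zero mean, so $\overline y=-\overline{\chi y}=-\sum_{n<J}\overline{\chi_ny_n^{\rm hi}}$. By (2.6) and (3.5),
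$$
|\overline y|\le KL^{-3/p}\sum_{n<J}2^{3n/4}|y|_p\le KL^{1-3/p}|y|_p.
$$
For $1\le n<J$, (2.4) and (2.6) give $\|\Pi_ny\|_\infty\le K2^{n(1-3/p)}|y|_p$. Since $p<3$, summing over $n\ge m$ proves the first bound.

For the second, write $qy=\sum_mq_my_m^{\rm hi}+\sum_mq_my_m^{\rm lo}$. The first sum has $L^p$-norm at most $KM|y|_p$, so (2.4) applies. In the second sum, $\Pi_j$ annihilates all terms with $|m-j|>3$. The remaining terms are at most $KM2^{-5j/4}2^{j(1-3/p)}|y|_p$ by the first bound. ∎

**Lemma 3.4.** *Suppose that $M\le4\mu$. Let $f$ be square integrable and supported in $[0,T]$, with $Gf$ continuous. Let $v$ be the continuous solution of*
$$
v=G\big(B(u,v)+f\big),\tag{3.8}
$$
*and put $y=\Phi^{-1}v$. Then*

*(a) $\|y\|_{\mathcal X}\le K\|f\|_{2,2}$ and $\|y-Gf\|_{\mathcal X}\le KM\|f\|_{2,2}$;*

*(b) $\|qy\|_*\le KM\big(\|f\|_{8,12/5}+\|f\|_\infty\big)$;*

*(c) $\|\Pi_jv\|_\infty\le K4^{-j}\|f\|_{4,6/5}$ for $1\le j\le J$.*

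*Proof.* Since $B(u,v)=qy$ and $v=y+\chi y$, equation (3.8) becomes
$$
y=Gf+\mathcal Cy.
$$
The function $v$ is bounded and decays exponentially in time, so all the norms of $y$ below are finite. For the three pairs $(r,p)$ in the statement, Lemmas 2.1 and 3.2 therefore give, after absorption,
$$
[y]_{r,p}\le K\|f\|_{r,p},\qquad\text{and}\qquad[y]_{\infty,p}\le K\|f\|_{r,p}\quad\text{if }r>2.\tag{3.9}
$$
Moreover $\overline{\Phi y}=\overline v=0$, so Lemma 3.3 applies at every time.

(a) We write $G(qy)=\sum_{m\le J}G(q_my_m^{\rm hi})+\sum_{m<J}G_m*(q_my_m^{\rm lo})$. Using (2.1) and (3.6) for the first sum and (2.7) for the second, we find
$$
\|G(qy)\|_{\infty,2}\le KM\sum_m2^{-m/4}\big([y]_{2,2}+\|y\|_{\infty,2}\big).
$$
With Lemma 3.2 and $\|\chi\|_\infty\le KM$, this gives $\|\mathcal Cy\|_{\mathcal X}\le KM\|y\|_{\mathcal X}$. Both claims follow from (2.1).

(b) Let $p=12/5$, so that $3/p=5/4$. By (3.9), $\sup_t|y(t)|_p\le K\|f\|_{8,p}$. The blocks $j\ge1$ are then controlled by (3.7). For $j=0$ it suffices to bound $\|v\|_\infty$. Splitting $v=\Phi y_0^{\rm lo}+\Phi y_0^{\rm hi}$, we get
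$$
\|e^\Delta v(t)\|_\infty\le K\|y_0^{\rm lo}(t)\|_\infty+K\|y_0^{\rm hi}(t)\|_p\le K|y(t)|_p.
$$
Hence (2.3) gives $\|v\|_\infty\le K\|f\|_{8,p}+K\|f\|_\infty+KM\|v\|_\infty$, and the last term can be absorbed.

(c) We have $\Pi_Jv=0$, and $\Pi_jv=G_j*\Pi_j(qy+f)$ for $1\le j<J$. By (3.7), (2.4), (2.6) and (3.9),
$$
\|\Pi_j(qy+f)\|_{4,\infty}\le K2^{-5j/2}\|f\|_{4,6/5}.
$$
The last bound in Lemma 2.3 completes the proof. ∎

### 3.2 Estimates for the derivatives

*Proof of Proposition 3.1.* The function $v=\partial_Yu$ solves (3.8) with the source in (2.8), so (3.1) follows from Lemma 3.4(a). Since $v-Y=\chi y+(y-Y)$, we obtain $\|v-Y\|_{\infty,2}\le KM\sigma$. Applying (2.3) to $v-Y=GB(u,v)$ gives $\|v-Y\|_\infty\le KM\sigma+KM\|v\|_\infty$. Consequently
$$
\|v\|_{\infty,2}+\|v\|_\infty\le K\sigma,\qquad\|v-Y\|_{\infty,2}+\|v-Y\|_\infty\le KM\sigma.\tag{3.10}
$$

We claim that
$$
\|v\|_{8,12/5}\le K\sigma.\tag{3.11}
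$$
At each time we have $\|\nabla S_1y\|_2\le K|y|_2$, while (3.7) gives $|\overline y|\le KL^{-1/2}|y|_2$. Sobolev's inequality thus gives $\|S_1y\|_6\le K|y|_2$. Using $|y|_2\le K\sigma$, we interpolate:
$$
\|S_1y\|_{12/5}\le\|S_1y\|_2^{3/4}\|S_1y\|_6^{1/4}\le K\sigma^{3/4}|y|_2^{1/4},
$$
$$
\|(I-S_1)y\|_{12/5}\le K|y|_2^{5/6}\|y\|_\infty^{1/6}\le K\sigma^{3/4}|y|_2^{1/4}.
$$
Since $\int|y|_2^2\,dt\le K[y]_{2,2}^2\le K\sigma^2$, the claim follows.

For a unit vector $e'$, the function $v'=\partial_Y\Phi e'$ solves (3.8) with source $B(v,\Phi e')\mathbf 1_{[0,T]}$. Put $y'=\Phi^{-1}v'$. Lemma 3.4(b), (3.10) and (3.11) give $\|qy'\|_*\le KM\sigma$. Now
$$
\partial_Yq^0\,e'=B(Y,e'),\qquad\partial_Y(q-q^0)\,e'=B(v-Y,e')+B(v,\chi e')+qy'
$$
on $[0,T]$, so (3.2) follows from (2.5) and (3.10).

The function $\partial_Y\partial_{\tilde Y}u$ solves (3.8) with source $B(\partial_Yu,\partial_{\tilde Y}u)\mathbf 1_{[0,T]}$. By (3.11), the $\|\cdot\|_{4,6/5}$-norm of this source is at most $K\sigma^2$. Lemma 3.4(c) gives (3.3).

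Finally, $\partial_eu=\Phi e$ is bounded by $2$. We have $\partial_eq\,e'=f+qy''$, where $f=B(\Phi e,\Phi e')\mathbf 1_{[0,T]}$ and $\Phi y''$ solves (3.8) with this source. Since $\|f\|_*\le KL^{5/4}$ and $\|f\|_{8,12/5}\le KT^{1/8}L^{5/4}$, Lemma 3.4(b) gives (3.4). ∎

## 4 Nonlinear stability

From now on $\mu$ is fixed and $Z=\sigma z$. We write
$$
M^\flat=\min\{M,4\mu\},\qquad\beta=\sigma/(LT).
$$
The function $M^\flat$ is continuous, and (3.2) shows that
$$
|\nabla M^\flat|\le K\sigma\qquad\text{on all of }\mathcal Z.\tag{4.1}
$$
So $M^\flat$ is concentrated around its mean, and the task is to locate this mean.

**Proposition 4.1.** *There is a constant $\varepsilon_0>0$ such that $EM^\flat\le K\varepsilon\le\mu/2$ whenever $\varepsilon\le\varepsilon_0$.*

*Proof of Theorem 1.1.* Take $\eta_0=\mu$. The bound (1.2) is trivial unless $\varepsilon^2\le\kappa\eta^2$. In that case, for small $\kappa$, Proposition 4.1 gives $EM^\flat\le\eta/2$. If $t_{\rm st}(\eta)<T$, then $M^\flat>\eta$. By (4.1) and (2.9) this event has probability at most $\exp[-\eta^2/(K\sigma^2)]$. ∎

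We first prove the bound in Proposition 4.1 under the following a priori assumption, in which $\varepsilon_0$ is sufficiently small.

- **(hM)** We have $\varepsilon\le\varepsilon_0$ and $EM^\flat\le\mu$.

**Lemma 4.2.** *If (hM) holds, then $P(M\ge2\mu)\le\beta^{40}$.*

*Proof.* By (4.1) and (2.9), the probability is at most $\exp[-1/(K\sigma^2)]$. It suffices to note that $\sigma^2\ln(1/\beta)=\varepsilon^2+\sigma^2\ln(1/\sigma)$ is small when $\varepsilon_0$ is small. ∎

Let $\Theta$ be the function of $M$ that equals $1$ for $M\le2\mu$, equals $0$ for $M\ge3\mu$, and is affine in between. It is invariant under spatial translations of $Z$. Put $\mathcal E=\{2\mu\le M\le3\mu\}$. Suppose that $F$ is smooth on $\mathcal O$, and that $F$ and its derivative $DF$ along $\mathcal H$ are bounded on $\{M\le3\mu\}$. Then $\Theta F$, extended by zero, is bounded and continuous, and
$$
|\nabla(\Theta F)|\le\Theta\|DF\|+K\sigma|F|\mathbf 1_{\mathcal E}.\tag{4.2}
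$$

By an *observable* we mean a scalar entry of $u(t,x)$ or of $2^{5m/4}q_m(t,x)$, with $(t,x)\in[0,T]\times\Lambda$ and $0\le m\le J$. By (3.2) and (4.2), every observable $F$ satisfies
$$
|\nabla(\Theta F)|\le K\sigma.\tag{4.3}
$$

### 4.1 Galilean invariance

**Lemma 4.3.** *If (hM) holds, then $|E[\Theta F]|\le K\sigma^2$ for every observable $F$.*

*Proof.* By translation invariance, $E[\Theta F]$ does not depend on $x$. It therefore vanishes for $u$ and for $q_m$ with $m<J$, since these have zero spatial mean. It remains to treat $q_J=\overline q$.

Fix $t_0\in[0,T]$ and a unit vector $e$, and put $s=\beta^5$. Define $\tilde W$ by
$$
d\hat{\tilde W}_t(k)=e^{ist\,k\cdot e}\,d\hat W_t(k),
$$
and let $\tilde Z$ be built from $\tilde W$ as $Z$ is from $W$. The Gaussian processes $W$ and $\tilde W$ have the same covariance, so $Z$ and $\tilde Z$ have the same law. Let $\Sigma(Z)=\overline{u\otimes u}(t_0)$ if $Z\in\mathcal O$ and $\|u\|_\infty\le1$, and let $\Sigma(Z)=0$ otherwise. Then $E[\Sigma(\tilde Z)-\Sigma(Z)]=0$, so Lemma 4.2 gives
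$$
\big|E\big[\Theta(Z)\big(\Sigma(\tilde Z)-\Sigma(Z)\big)\big]\big|\le K\beta^{40}.\tag{4.4}
$$

Suppose that $M(Z)\le3\mu$. By (3.4), $M^\flat$ is $K(LT)^{5/4}$-Lipschitz in the direction $e$. Hence $M(Z+s'e)<4\mu$ for $0\le s'\le s$. Put $u^s=\mathcal U(Z+se)$. The function $w=u^s-se$ is divergence free, has zero mean, and satisfies
$$
dw=\big[\Delta w-s\,e\cdot\nabla w-\mathbb P\operatorname{div}(w\otimes w)\big]dt+\sigma\,dW_t,\qquad w(0)=0.
$$
Multiplying the $k$-th Fourier mode by $e^{ist\,k\cdot e}$, which is a pathwise operation, removes the transport term. Thus $\mathcal U(\tilde Z)(t,x)=w(t,x+ste)$ almost surely on this event. This function is bounded by $4\mu+s\le1$.

Since $\partial_e(u\otimes u)=qe$, Taylor's formula and (3.4) now yield
$$
\Sigma(\tilde Z)=\overline{u^s\otimes u^s}(t_0)-s^2\,e\otimes e=\Sigma(Z)+s\,\overline q(t_0)e+O\big((LT)^{5/4}s^2\big).
$$
Inserting this into (4.4) gives $|E[\Theta\,\overline q(t_0)e]|\le K(LT)^{5/4}\beta^5$. Since $2^{5J/4}\le KL^{5/4}$, the result follows. ∎

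### 4.2 Supremum bounds

**Lemma 4.4.** *If (hM) holds, then $EM^\flat\le K\varepsilon$.*

*Proof.* By (hQ), the Gaussian field $z$ satisfies $E|z(t,x)-z(t',x')|^2\le K(|t-t'|+|x-x'|^2)$. Let $H$ be its $\frac14$-Hölder constant over pairs of points in $[0,T]\times\Lambda$ at Euclidean distance at most one. Kolmogorov's criterion, applied on $O(L^3T)$ boxes of bounded size, gives $EH\le KL^3T$.

Suppose that $M\le3\mu$. We apply (2.2) with $(r,p)=(4,\infty)$ to $u-\sigma z=G(u\otimes u)$ and to $\chi=Gq$. Over distances at most $\varrho\le1$, the increments of $u$ and $\chi$, and hence those of $q$ and of each $q_m$, are then bounded by
$$
K\varrho^{1/4}\big(\sigma H+T^{1/4}M\big).
$$
Choose $\varrho^{1/4}=c_0(LT)^{-5}$ with a small constant $c_0$. Let $F_1,\dots,F_N$ be the observables at the points of a $\varrho$-net, chosen so that $\ln N\le K\ln(LT)$. We obtain
$$
M\le K\max_i|F_i|+K\sigma\frac H{L^3T}+\frac M2.
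$$
Multiply by $\Theta$ and apply Corollary 2.5, using (4.3) and Lemma 4.3. This gives $E[\Theta M]\le K\varepsilon$. Finally, $EM^\flat\le E[\Theta M]+4\mu\beta^{40}$ by Lemma 4.2. ∎

*Proof of Proposition 4.1.* Decrease $\varepsilon_0$ so that the bound in Lemma 4.4 is at most $\mu/2$. For fixed $L$ and $T$, the function $\sigma'\mapsto EM^\flat(\sigma'z)$ is continuous on $[0,\sigma]$ by dominated convergence, and it vanishes at $\sigma'=0$. By Lemma 4.4 it takes no values in $(\mu/2,\mu]$. Hence (hM) holds on the whole interval, and Lemma 4.4 applies at $\sigma'=\sigma$. ∎

**Remark 4.5.** Assume (hC), with $Q\ne0$ and $L$ large. The vectors $\xi_n=[z(n)-e^\Delta z(n-1)](0)$ are independent, identically distributed and Gaussian, with variance bounded below. If $t_{\rm st}(\eta)\ge T$ and $\eta\le1$, then (1.8) forces $\sigma|\xi_n|\le K\eta$ for all integers $1\le n\le T$. Thus
$$
P(t_{\rm st}(\eta)\ge T)\le\big(1-K^{-1}e^{-K\eta^2/\sigma^2}\big)^{\lfloor T\rfloor},
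$$
so the exponent in (1.2) has the correct order.

## 5 Large-scale statistics

We now assume $\varepsilon\le\varepsilon_0$, so that (hM) holds. Write $z_2=G(z\otimes z)$ and $A=\{t_{\rm st}(1)\ge T\}$, and note that $\{M\le3\mu\}\subset A$. The main result of this section shows that second-order perturbation theory is accurate at every scale. It does not need (hC).

**Proposition 5.1.** *For all $t\in[0,T]$ and $\varphi\in L^2(\Lambda;\mathbb R^3)$,*
$$
\big\|\langle u^\circ(t)-\sigma z(t)-\sigma^2z_2(t),\varphi\rangle\big\|_{L^2(\Omega)}\le K\sigma^2\varepsilon\,\|\varphi\|_2.
$$

### 5.1 Estimates for the remainder

Fix $t$ and $\varphi$ with $\|\varphi\|_2=1$. Then $\langle Gg(t),\varphi\rangle=\iint\psi:g$, where $\psi(s)=\mathbf 1_{0\le s\le t}\nabla e^{(t-s)\Delta}\mathbb P\varphi$. We have $\|\psi\|_{2,2}\le1$, and (2.7) gives $\|\tilde\Pi_m\psi\|_{1,2}\le K2^m$. For $a=q$ or $a=q-q^0$ we define
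$$
\mathcal N(a)=\sum_{m\le J}2^m\big\||\psi|\,|\Pi_ma|\big\|_{2,2}+\sum_{m<J}\big\||\tilde\Pi_m\psi|\,|\Pi_ma|\big\|_{1,2}.
$$
Since $\psi$ is deterministic, this quantity sees the typical size of $a$ rather than its supremum.

**Lemma 5.2.** *For every $y$ we have*
$$
|\langle G(ay)(t),\varphi\rangle|\le K\mathcal N(a)\|y\|_{\mathcal X}.\tag{5.1}
$$
*In addition $\mathcal N(q)\le KM$, and*
$$
\|\Theta\,\mathcal N(q)\|_{L^4(\Omega)}\le K\sigma,\qquad\|\Theta\,\mathcal N(q-q^0)\|_{L^2(\Omega)}\le K\sigma\varepsilon.\tag{5.2}
$$

*Proof.* We have
$$
\langle G(ay)(t),\varphi\rangle=\sum_{m\le J}\iint\psi:(\Pi_ma)\,y_m^{\rm hi}+\sum_{m<J}\iint\tilde\Pi_m\psi:(\Pi_ma)\,y_m^{\rm lo},
$$
so (5.1) follows from (2.6). The pathwise bound on $\mathcal N(q)$ follows from (3.5). For $n\in\{2,4\}$, Minkowski's inequality gives
$$
\|\Theta\,\mathcal N(a)\|_{L^n(\Omega)}\le K\sum_m2^{-m/4}\sup_{s,x}\big\|\Theta\,2^{5m/4}\Pi_ma(s,x)\big\|_{L^n(\Omega)}.
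$$
For $a=q$, the suprema are at most $K\sigma$ by (4.3), Lemma 4.3 and (2.9).

Now let $F$ be an entry of $2^{5m/4}\Pi_m(q-q^0)(s,x)$. On $A$ we have $\|Z\|_\infty\le K\sqrt T$ by (1.8), and therefore $|F|\le K(LT)^{5/4}$. Proposition 4.1, (4.1) and (2.9) give
$$
\|M^\flat\|_{L^4(\Omega)}\le K\varepsilon.\tag{5.3}
$$
By (2.9), (4.2), (3.2) and Lemma 4.2, we find $\operatorname{Var}(\Theta F)\le K\sigma^2\varepsilon^2$. Since $q^0$ has zero spatial mean almost surely, it does not contribute to $E[\Theta F]$. Lemma 4.3 thus gives $|E[\Theta F]|\le K\sigma^2\le K\sigma\varepsilon$. ∎

*Proof of Proposition 5.1.* Consider
$$
F=\langle G(u\otimes u-Z\otimes Z)(t),\varphi\rangle.
$$
On $A$ this is the quantity to be estimated, and $|F|\le K(LT)^{3/2}$ there. For $Y\in\mathcal B$ and $M\le3\mu$ we have
$$
\partial_YF=\big\langle G\big(q(y-Y)+(q-q^0)Y\big)(t),\varphi\big\rangle.
$$
By (5.1) and (3.1),
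$$
\|DF\|\le K\sigma\big(M\mathcal N(q)+\mathcal N(q-q^0)\big).
$$
Hölder's inequality, (5.2) and (5.3) give $\|\Theta DF\|_{L^2(\Omega)}\le K\sigma^2\varepsilon$. Translation invariance gives $E[\Theta F]=0$. Hence (2.9), (4.2) and Lemma 4.2 yield $\|\Theta F\|_{L^2(\Omega)}\le K\sigma^2\varepsilon$.

The quantity in the statement differs from $\Theta F$ only on $\{M\ge2\mu\}$. Both have $L^4(\Omega)$-norm at most $K(LT)^{3/2}$, since the moments of $z(s,x)$ are uniformly bounded. The difference therefore contributes at most $K(LT)^{3/2}\beta^{10}\le K\sigma^3$. ∎

### 5.2 Equipartition

*Proof of Theorem 1.2(i).* Under (hC) we have $\hat z(t,k)=0$ for $|k|\le\frac12$. Applying Proposition 5.1 to sines and cosines gives
$$
\|\hat u^\circ(t,k)-\sigma^2\hat z_2(t,k)\|_{L^2(\Omega)}\le K\sigma^2\varepsilon.
$$
With $n=k/|k|$, it therefore suffices to show that
$$
E[\hat z_2(t,k)\hat z_2(t',k)^*]=R_k(t,t')\,\mathsf T(n)+O(|k|).\tag{5.4}
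$$

We have $E[\hat z(s,p)\hat z(s',p)^*]=R_p(s,s')C(p)$ and
$$
\hat z_2(t,k)=-i|k|L^{-3/2}\sum_{p\in\Lambda^*}\int_0^te^{-|k|^2(t-s)}\,\mathbb P_n\hat z(s,p)\;n\cdot\hat z(s,k-p)\,ds.
$$
By Wick's formula, the left side of (5.4) equals
$$
L^{-3}\sum_pI_p\,\mathbb P_n\big[(n^\top C(k-p)n)\,C(p)+C(p)\,nn^\top C(k-p)\big]\mathbb P_n,
$$
where
$$
I_p=|k|^2\int_0^t\!\!\int_0^{t'}e^{-|k|^2(t-s+t'-s')}R_p(s,s')R_{k-p}(s,s')\,ds'\,ds.
$$

Only terms with $|p|,|k-p|\in[1,2]$ contribute. For these we have $R_pR_{k-p}=e^{-\nu|s-s'|}+O(e^{-s-s'})$, where $\nu=|p|^2+|k-p|^2\ge2$. By symmetry we may assume $t\le t'$. The inner integral is then
$$
e^{-|k|^2(t+t'-2s)}\,\frac2\nu+O\big(|k|^2e^{-|k|^2(t-s)}+e^{-s}+e^{-(t'-s)}\big).
$$
Hence $I_p=R_k(t,t')/\nu+O(|k|^2)=R_k(t,t')/(2|p|^2)+O(|k|)$.

Since $C$ is Lipschitz with compact support, we may replace $C(k-p)$ by $C(-p)$ and the sum by an integral, at a cost $O(|k|+1/L)=O(|k|)$. This proves (5.4). ∎

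To verify (1.6), note that $\mathsf T(n)$ is real and symmetric, by the substitution $p\mapsto-p$ and the identity $C(-p)=C(p)^\top$. Take a unit vector $a\perp n$, and let $(\omega_1,\omega_2,\omega_3)$ be the coordinates of $p/|p|$ in the frame $(a,n,a\times n)$. In the isotropic case, the numerator in (1.3) contributes
$$
c^2(1-\omega_1^2)(1-\omega_2^2)+(c\,\omega_1\omega_2+i\,b\,\omega_3)^2
$$
to $a^\top\mathsf T(n)a$. Its spherical average is $\frac6{15}c^2+\frac1{15}c^2-\frac13b^2$, which gives (1.6).

### 5.3 Gaussian fluctuations

The following argument is a version of Chatterjee's second-order Poincaré inequality [7], arranged so that the cut-off $\Theta$ is differentiated only once. See [4] for an earlier use of such inequalities in a large-scale limit for an SPDE.

*Proof of Theorem 1.2(ii).* Put $a_1=\ell^{-2}\sum_i\|\varphi_i\|_1$ and $a_2=\sum_i\|\varphi_i\|_2$. Bernstein's inequality gives $a_2\le K\ell^{1/2}a_1\le K\beta^{-1}a_1$. By (hC) we have $X=\mathbf 1_AF$ almost surely, where
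$$
F=\sigma^{-2}\sum_i\langle G(u\otimes u)(t_i),\varphi_i\rangle.
$$
On $A$ we have $|F|\le\beta^{-2}a_2$. Both $X$ and $\tilde X=\Theta F$ are centered by translation invariance, so
$$
|Ee^{iX}-Ee^{i\tilde X}|+|EX^2-E\tilde X^2|\le2E\big[|X-\tilde X|(|X|+|\tilde X|)\big]\le K\beta^{36}a_2^2\le Ka_1a_2.
$$
By (2.10), it remains to show that $E|\Gamma_{D\tilde X}-E\Gamma_{D\tilde X}|\le Ka_1a_2$.

Let $V=\Theta DF$. Lemma 5.2 and (3.1) give $\|V\|_{L^4(\Omega)}\le Ka_2$, as well as $\|DF\|\le Ka_2/\sigma$ on $\{M\le3\mu\}$. Only blocks with $2^j\ge\ell/2$ meet the frequencies of the $\varphi_i$. On the same set, (3.3) therefore gives
$$
|\partial_Y\partial_{\tilde Y}F|\le K\sum_{2^j\ge\ell/2}4^{-j}\sum_i\|\varphi_i\|_1\le Ka_1,\qquad Y,\tilde Y\in\mathcal B.
$$
By (4.2), applied to the $\mathcal H$-valued map $DF$, the slope of $V$ is at most $\lambda=Ka_1+Ka_2\mathbf 1_{\mathcal E}$. Lemma 4.2 gives $\|\lambda\|_{L^4(\Omega)}\le Ka_1$.

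The function $\Gamma_V$ is bounded and continuous. Since $V$ is Lipschitz along $\mathcal H$, Fatou's lemma gives
$$
|\nabla\Gamma_V|(Z)\le\int_0^1E'\big[\lambda(Z)\|V(Z_s)\|+\|V(Z)\|\lambda(Z_s)\big]\,ds.
$$
Each $Z_s$ has the law of $Z$, so (2.9) and Hölder's inequality yield $\operatorname{Var}\Gamma_V\le Ka_1^2a_2^2$.

Finally, $D\tilde X-V=F\,D\Theta$ has $L^2(\Omega)$-norm at most $K\beta^{18}a_2$. Hence $E|\Gamma_{D\tilde X}-\Gamma_V|\le K\beta^{18}a_2^2\le Ka_1a_2$, which completes the proof. ∎

*Proof of Corollary 1.3.* Fix times $t_i$ and Schwartz fields $g_i$ whose Fourier transforms $\mathcal Fg_i$ are supported in $|k|\le r_0$. Let $\varphi_i$ be the periodization of $\ell^{-3/2}g_i(\cdot/\ell)$. Testing the rescaled field against the $g_i$ and summing gives the variable $X$ of Theorem 1.2(ii), with times $\ell^2t_i$ and scale $\ell/r_0$.

We have $\hat\varphi_i(k)=(\ell/L)^{3/2}\mathcal Fg_i(\ell k)$, so $\|\varphi_i\|_2=O(1)$. Also $\|\varphi_i\|_1=O(\ell^{3/2})$. The right side of (1.5) is therefore $O(\ell^{-1/2})$.

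By translation invariance, distinct Fourier modes of $u^\circ$ are uncorrelated. Since $\varepsilon\to0$ and $\ell/L\to0$, (1.4) and the convergence of Riemann sums give
$$
EX^2\to\theta\sum_{i,j}\int_{\mathbb R^3}R_k(t_i,t_j)\,\mathcal Fg_i(k)^*\,\mathbb P_k\,\mathcal Fg_j(k)\,\frac{dk}{(2\pi)^3}.
$$
This is the variance of $\sum_i\langle U(t_i),g_i\rangle$ for the Gaussian solution of (1.7). As the $g_i$ can be multiplied by arbitrary scalars, the joint characteristic functions converge. ∎
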